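\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Counting sign changing bound states]{Counting sign changing bound state solutions of a semilinear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the radial solutions of $\Delta u+f(u)=0$ in $\RR^N$, $N\ge2$, that vanish at infinity and change sign exactly $k$ times. When the primitive of $f$ has a positive local maximum, two such solutions starting above the highest one were known to exist for large $k$. We prove that there are at least $(\Theta+o(1))k^m$ of them, where $m$ is the number of distinct heights of the barriers of the primitive and $\Theta>0$ is explicit. For analytic $f$ on a bounded interval, under explicit nondegeneracy conditions, we show that this is the exact asymptotic number. Thus neither the exponent nor the constant can be improved.
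\end{abstract}
\maketitle

\section{Introduction and main results}

We ask how many radial solutions with a given number of nodes the problem
\[
\Delta u+f(u)=0\quad\text{in }\RR^N,\quad N\ge2,\qquad \lim_{|x|\to\infty}u(x)=0
\]
can have. Writing $d=N-1$, such a solution satisfies
\begin{equation}\label{eq}
u''+\frac dr\,u'+f(u)=0,\qquad r>0,
\end{equation}
with $u'(0)=0$ and $u(\infty)=0$. If it is not constant we call it a bound state.

Infinitely many bound states were found in \cite{S,BL}, and bound states with any given number of nodes in \cite{JK,MTW,CGY}. See \cite{IWW} for solutions that start near a hilltop of the primitive of $f$.

Tang \cite{T} proved uniqueness for each number of nodes when $f(u)=|u|^{p-1}u-u$ and $N\ge3$. For double power nonlinearities, uniqueness in certain ranges of the parameters is shown in \cite{GJL,CW}.

In the opposite direction, \cite{DPG,CGH2,H2} exhibit nonlinearities with several ground states, or several bound states with the same number of nodes. The work closest to ours is that of Cort\'azar, Garc\'ia-Huidobro and Herreros \cite{CGH}, surveyed in \cite{H1}. They assume that the primitive of $f$ has positive local maxima. For every large $k$ they obtain two bound states with $k$ nodes starting above the highest one, and a total number bounded below by a constant depending on the number of maxima. To our knowledge it was not known whether the number of bound states with $k$ nodes is unbounded in $k$. We show that it is, and we determine its growth.

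Let $-\infty\le\gamma_*^-<0<\gamma_*\le\infty$ and $F(s)=\int_0^sf$. We always assume:
\begin{enumerate}
\item[$(f_1)$] $f$ is continuous in $(\gamma_*^-,\gamma_*)$, locally Lipschitz away from $0$, and $f(0)=0$.
\item[$(f_2)$] For some $\delta>0$, $F(s)<0$ when $0<|s|\le\delta$. Also, $F$ has the same limit $F_*\in(0,\infty]$ at $\gamma_*^-$ and at $\gamma_*$, and $F<F_*$ in between.
\item[$(f_3)$] $f$ has finitely many zeros $s\ne0$ with $F(s)\ge0$, and changes sign at each of them.
\end{enumerate}
In addition, one of the following holds.

\smallskip\noindent$\mathbf{(A1)}$ Finite case: $\gamma_*<\infty$, $f$ is Lipschitz up to $\gamma_*$, and $f(\gamma_*)=0$.

\smallskip\noindent$\mathbf{(A2)}$ Infinite case: $\gamma_*=\infty$, the function $Q(s)=2NF(s)-(N-2)sf(s)$ is positive near $\gamma_*^-$, and for some $\vartheta\in(0,1)$
\[
\inf_{s_1,s_2\in[\vartheta s,s]}Q(s_2)\bigl(s/f(s_1)\bigr)^{N/2}\to\infty\quad\text{as }s\to\infty.
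\]
These follow from the hypotheses of \cite{CGH}, provided the sign change condition imposed there on zeros with $|s|>\delta$ is read as covering $s=\pm\delta$ too.

\begin{defi}\label{const}
(i) A \emph{barrier} is a zero $\gamma\in(\gamma_*^-,\gamma_*)$ of $f$ with $F(\gamma)>0$ and $F(s)<F(\gamma)$ for all $s$ strictly between $0$ and $\gamma$. These are the points $\gamma_i$ of \cite{CGH}. Let $L_1<\dots<L_m$ be the values of $F$ at the barriers, and let $\nu_i\in\{1,2\}$ be the number of barriers with $F=L_i$. Put $L_0=0$ and $L_{m+1}=F_*$. We call the $L_i$ \emph{levels}, and $(L_{i-1},L_i)$ the \emph{band} $i$.

(ii) For $0<E<F_*$ let $x^-(E)<0<x^+(E)$ be the solutions of $F=E$ closest to $0$, and set
\[
A(E)=2\int_{x^-(E)}^{x^+(E)}\sqrt{2(E-F(s))}\,ds,\qquad
\kappa_i=\frac2d\int_{L_{i-1}}^{L_i}A(E)^{-N/d}\,dE .
\]

(iii) Put $w_1=1$ and, for $1\le i\le m$,
\[
\mu_i=\frac{\kappa_i}{\kappa_{i+1}}\Bigl(\frac{A(L_i-)}{A(L_i+)}\Bigr)^{1/d},\qquad w_{i+1}=1+\mu_iw_i,
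\]
with $\mu_m=0$ if $\kappa_{m+1}=\infty$. Finally,
\[
\Theta=\frac{\nu_1\cdots\nu_m}{m!\,w_2\cdots w_{m+1}}>0 .
\]
\end{defi}

Let $\M(k,\alpha_0)$ be the number of bound states with $u(0)\in(\alpha_0,\gamma_*)$ and exactly $k$ sign changes. Our main results are the following.

\begin{theorem}\label{lower}
Assume $(A1)$ or $(A2)$. Then for every $\alpha_0\in[0,\gamma_*)$,
\[
\liminf_{k\to\infty}k^{-m}\M(k,\alpha_0)\ge\Theta .
\]
\end{theorem}

The hypotheses of \cite{CGH} include $m\ge1$. So the two solutions of the main theorem there can be replaced by $(\Theta+o(1))k^m$ solutions, all starting as close to $\gamma_*$ as we wish.

To show that this bound is optimal we use a stronger assumption.

\smallskip\noindent$\mathbf{(A3)}$ Analytic case: $(A1)$ holds, $\gamma_*^-$ is finite, and $f$ is real analytic near $[\gamma_*^-,\gamma_*]$, with only simple zeros in this interval. The only zeros at which $F\in\{L_0,\dots,L_m\}$ are $0$ and the barriers. Moreover $A(L_i+)\ne2A(L_i-)$ for $1\le i\le m$.

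\begin{theorem}\label{exact}
Assume $(A3)$. Then for every $\alpha_0\in[0,\gamma_*)$,
\[
\lim_{k\to\infty}k^{-m}\M(k,\alpha_0)=\Theta .
\]
\end{theorem}

The Appendix shows that $f(s)=as-\sin s$, with $a$ small and on a suitable interval, satisfies $(A3)$ with any given $m$. Hence Theorem \ref{lower} is sharp for all $m$ and $N$. When $m=0$ we have $\Theta=1$, which gives a uniqueness result.

\begin{corollary}
If $(A3)$ holds and there are no barriers, then $\M(k,0)=1$ for all large $k$. This applies to $f(s)=-as+s^3-s^5$, $0<a<3/16$, for every $N\ge2$.
\end{corollary}

\begin{remark}
We prove no upper bound in case $(A2)$, or for nonanalytic $f$. The condition on $A$ in $(A3)$ is used only in Lemma \ref{mult}, and we do not know whether it is necessary.
\end{remark}

The idea is the following. While the energy $I$ of a solution runs through band $i$, the quantity $rA(I)^{1/d}$ is almost constant, and the number $n_i$ of zeros in the band is about $\kappa_i$ times this constant. At each level the solution may linger near a barrier for as long as it likes. So the only restrictions are, approximately, $n_i\ge\mu_in_{i+1}$ and $\sum n_i=k$. They describe an $m$-dimensional simplex, and we construct solutions for almost all of its lattice points. For the upper bound we show that most lattice points carry no further solutions, and that the rest carry few.

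Several ingredients come from earlier work. We use shooting as in \cite{MTW,CGH}, and the slow loss of energy at large radii as in \cite{GST,CGH}. Adiabatic invariants were used by Felmer, Mart\'inez and Tanaka \cite{FMT} to bound from below the number of solutions of a singularly perturbed one-dimensional problem. The logarithmic term in Lemma \ref{level} is the analogue of one in the separatrix crossing formulas of Neishtadt \cite{Ne} and of Cary, Escande and Tennyson \cite{CET}. We prove the estimates that we need.

Section \ref{prel} studies the initial value problem under $(A1)$ or $(A2)$, and Section \ref{ana} refines this study under $(A3)$. The theorems are proved in Section \ref{proofs}. The Appendix contains a Pohozaev type argument and the example.

\section{Some properties of the solutions of the initial value problem}\label{prel}

Let $u(\cdot,\alpha)$ solve \eqref{eq} with $u(0)=\alpha>0$, $u'(0)=0$. Solutions of \eqref{eq} are unique and depend continuously on their data up to a double zero, since near a simple zero $u$ can be taken as the independent variable. After a double zero we continue them by $0$. The energy
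\[
I=\tfrac12u'^2+F(u)\qquad\text{satisfies}\qquad I'=-d\,u'^2/r .
\]
Let $z_1<z_2<\cdots$ be the simple zeros of $u(\cdot,\alpha)$, $z_0=0$, and $h_j=I(z_j)$. Both $z_j$ and $h_j$ are continuous on the open set of $\alpha$ where they exist. The restriction of $u$ to $[z_j,z_{j+1}]$ is the \emph{bump} $j$; its sign is $(-1)^j$. A zero with $u'>0$ is called \emph{upward}.

Let $b^\pm$ and $c^\pm$ be the limits of $x^\pm(E)$ at the lower and upper ends of band $i$. By $(f_3)$ and the definition of barrier,
\begin{equation}\label{shape}
F\le L_{i-1}\ \text{ on }[b^-,b^+],\qquad sf(s)>0\ \text{ on }(c^-,b^-]\cup[b^+,c^+).
\end{equation}
So for $E$ in the band, the orbit of $v''+f(v)=0$ through $x^\pm(E)$ is periodic. It encloses the area $A(E)$, and its period $T(E)=A'(E)$ is continuous.

A solution is \emph{central} at $r$ if $I>0$ and $x^-(I)\le u\le x^+(I)$ there. Since $I$ decreases, a solution is central before any simple zero, and a bound state is central until it vanishes identically. For the same reason $u$ never returns to a value taken at a critical point. Hence a bump has a single critical point, and its value $a$ there satisfies $a=x^\pm(F(a))$ and $f(a)\neq0$. In particular $|a|>\delta$, $a$ is not a barrier, and a bump on the side of a barrier $\gamma$ crosses $\gamma$ exactly when $F(a)>F(\gamma)$.

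Fix $\bar E\in(L_m,F_*)$. In this section $c$ and $C$ may depend on $\bar E$. The energy lost on an arc is $d\int|u'|\,|du|/r$. Thus for $0\le I\le\bar E$:
\begin{equation}\label{loss}
\begin{gathered}
\text{a crossing of $\delta/2\le|u|\le\delta$ before radius $r$ costs at least $c/r$;}\\
\text{the part of a bump beyond radius $r$ costs at most $C/r$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{avg}
Let $[E',E'']$ be contained in a band and let $\ep>0$. There is $Z$ with the following property. A solution that is central at $r_1\ge Z$, with $E_1=I(r_1)\in[E',E'']$, stays central until it reaches the energy $E'$ at a finite radius. If $r_2>r_1$, $E_2=I(r_2)\ge E'$ and $\rho=r_1A(E_1)^{1/d}$, then $|r_2A(E_2)^{1/d}-\rho|\le\ep\rho$, and the number of zeros in $[r_1,r_2]$ differs from $\rho\,\frac2d\int_{E_2}^{E_1}A^{-N/d}$ by at most $\ep\rho$.
\end{lemma}

\begin{proof}
At large radii the solution is uniformly close, on intervals of bounded length, to a periodic orbit of $v''+f(v)=0$. So consecutive upward zeros $z<z'$, with energies $h>h'$, satisfy
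\[
z'-z=T(h)+o(1),\qquad h-h'=\frac dz\bigl(A(h)+o(1)\bigr).
\]
As $\sum1/z$ diverges, $E'$ is reached. Since $A'=T$, the logarithm of $zA(h)^{1/d}$ changes by $o(1/z)=o(h-h')$ in one step. The two zeros gained in that step can be written as $\frac2d\,zA^{1/d}A^{-N/d}(h-h')(1+o(1))$. Summing gives both estimates.
\end{proof}

\begin{lemma}\label{dur}
Let $L=L_{i-1}<E<L_i$ and $I(r_0)\le E$. Suppose that the $n$-th zero $z$ after $r_0$ is simple and $I(z)\ge L$. Let $t$ be the last radius in $[r_0,z]$ with $|u|=\delta/2$, or $t=r_0$ if there is none. Then, with $C=C(E)$,
\[
n\le1+C(I(r_0)-L)\,t,\qquad t\le r_0+C\sqrt{nt}+Cn .
\]
If $L>0$, then $z\le t+C$. If $L=0$, we may also take for $z$ the point at infinity of a bound state.
\end{lemma}

\begin{proof}
Number the bumps backward from $z$. By \eqref{loss}, $I-L\ge cl/t$ on the $l$-th one before $t$, except during the final crossing of $\delta/2\le|u|\le\delta$, which takes a bounded time. This gives the first inequality. While $u\in[b^-,b^+]$ we have $|u'|^2\ge2(I-L)$. Outside this interval $|f(u)|\ge c$ by \eqref{shape}, and $(r^du')'=-r^df(u)$ shows that the bump stays there for a bounded time. So the $l$-th bump lasts at most $C\sqrt{t/l}+C$, and we sum over $l$. Finally, $|u'|^2\ge2L$ on $[t,z]$.
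\end{proof}

Given $\eta>0$, put $E_i=L_i-\eta$ for $i\le m$ and $E_{m+1}=\bar E$. Let $\bar\kappa_i$ and $\bar\mu_i$ be defined as $\kappa_i$ and $\mu_i$, with $L_{m+1}$ replaced by $\bar E$. From now on in this section we fix $\ep\in(0,1)$, then a sufficiently small $\eta<\ep$, and then a sufficiently large $Z$.

\begin{lemma}\label{band}
Let $u$ be central at $R\ge Z$, with $I(R)=E_i$. Then:
\begin{enumerate}
\item[(i)] at most $(1+\ep)\bar\kappa_iA(E_i)^{1/d}R$ simple zeros after $R$ have $I\ge L_{i-1}$;
\item[(ii)] at least $cR$ zeros after $R$ have $I>L_{i-1}+\eta$;
\item[(iii)] if $i\ge2$ and the $n$-th zero $z$ after $R$ has $L_{i-1}\le I(z)\le L_{i-1}+\eta$, then
$z\le(1+\ep)\,n\big/\bigl(\bar\kappa_iA(L_{i-1}+)^{1/d}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{avg} up to the radius $R'$ where $I=L_{i-1}+\eta$. By Lemma \ref{dur}, with $E$ the midpoint of $[L_{i-1},E_i]$, at most $C\eta R'$ later zeros have $I\ge L_{i-1}$. If $i\ge2$ they lie before $(1+C\sqrt\eta)R'$. Here $C$ does not depend on $\eta$, and the three statements follow.
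\end{proof}

The next lemma is essentially contained in \cite{CGH}. We prove it in the Appendix.

\begin{lemma}\label{top}
The radius at which $u(\cdot,\alpha)$ has energy $\bar E$ tends to $\infty$ as $\alpha\to\gamma_*$.
\end{lemma}

\begin{defi}
A \emph{branch} of rank $i$, index $p$ and threshold $q$ is a half-open interval $J$ of initial values such that:
\begin{enumerate}
\item[(a)] for $\alpha\in J$, $z_p$ exists, $h_p<L_i$, and $u$ is central with $I=E_i$ at some radius $R(\alpha)>z_p$, with $R(\alpha)\ge Z$;
\item[(b)] $R(\alpha)\to\infty$ as $\alpha$ tends to the open end of $J$;
\item[(c)] at the closed end of $J$ there is no zero $z_j$ with $j\ge q$ and $h_j\ge L_{i-1}$.
\end{enumerate}
\end{defi}

The following lemma is the main step towards Theorem \ref{lower}. With $f$ merely Lipschitz the period $T$ has no useful pointwise bound just below a level, so we use an area argument there.

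\begin{lemma}\label{split}
Let $1\le i\le m$ and let $J$ be a branch of rank $i+1$, index $p$ and threshold $q$. Let $j\ge q$ be such that $(-1)^j$ is the sign of a barrier $\gamma$ of level $L_i$. Then the interior of $J$ contains two branches of rank $i$, index $j+3$ and threshold at most
\[
j+(\bar\mu_i+C\ep)(j-p)+6,
\]
which share only their closed end. On both, bump $j$ is the last one that crosses a barrier of level $L_i$.
\end{lemma}

\begin{proof}
Write $L=L_i$, and call a bump \emph{outer} if it crosses a barrier of level $L$. Put
\[
Z_j=\frac{(1+\ep)(j-p)}{\bar\kappa_{i+1}A(L+)^{1/d}},\qquad r^*=(1+3\ep)Z_j .
\]

\emph{Step 1.} On a compact subset of $J$, $h_p$ stays away from $L_{i+1}$. By Lemma \ref{dur}, $z_j$ is bounded on the part of this subset where $h_j\ge L$. Hence $\{\alpha\in J: h_j\ge L\}$ is closed in $J$. It misses the closed end of $J$, while $h_j>L+\eta$ near the open end by Lemma \ref{band}(ii). So there is a compact interval $\Gamma$ in the interior of $J$ on which $L\le h_j\le L+\eta$, with $h_j=L$ at one end and $h_j=L+\eta$ at the other. By Lemma \ref{band}(iii), $Z\le z_j\le Z_j$ on $\Gamma$.

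\emph{Step 2.} For a small $c_1>0$ let
\[
S=\{(z,h):\ (1+\ep)Z_j\le z\le(1+2\ep)Z_j,\ \ L<h<L+c_1/z\}.
\]
To $(z,h)\in S$ associate the solution with $u(z)=0$ and $u'(z)=(-1)^{j+1}\sqrt{2h}$. By \eqref{loss}, its energy is below $L$ by the time $|u|$ reaches $\delta$. So no later bump is outer, and distinct points of $S$ give distinct solutions. Going backward from $z$, we have $I-L\ge c/z$ once $|u|$ has reached $\delta$. As in Lemma \ref{dur}, $z$ is therefore the end of an outer bump of length $O(\sqrt z)$, and this bump starts after $Z_j$.

We claim that one of these solutions has $I(r^*)\le L-\eta$. Suppose not. Then they all stay away from $(0,0)$ up to $r^*$. In the variables $(u,r^du')$ equation \eqref{eq} is Hamiltonian, and the flux through $u=0$ is $z^d\,dz\,dh$. By Liouville's theorem, the states at $r^*$ fill an area of at least $c_1\ep Z_j^d$. (For nonsmooth $f$, approximate $f$ uniformly by smooth functions on compact subsets of $S$.) But these states are central with $L-\eta<I<L$, so their area is at most $(4Z_j)^d\bigl(A(L-)-A(L-\eta)\bigr)$. This is a contradiction if $\eta$ is small in terms of $\ep$.

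\emph{Step 3.} Let $\hat u$ be such a solution, and let $\hat R\le r^*$ be the radius at which its energy is $L-\eta$. By \eqref{loss} it has many zeros between its outer bump and $\hat R$. For $x\le\hat R$ let $u_x$ solve \eqref{eq} with $(u_x,u_x')(x)=(\hat u,\hat u')(\hat R)$. Let $\hat z(\hat R)>Z_j$ be the zero at which the outer bump of $\hat u$ starts, and follow this zero $\hat z(x)$ continuously as $x$ decreases.

The three bumps after $\hat z(x)$ vary continuously, so the first remains outer and the other two do not become outer. The third lies on the side of $\gamma$, so its energy falls below $L$. As long as $\hat z(x)\ge Z/2$, \eqref{loss} gives
\[
L<I(\hat z(x))<L+C/Z<L+\eta .
\]
This bound allows us to continue until $\hat z(x)=Z/2$.

In the strip $L\le h\le L+\eta$, the path $(\hat z(x),I(\hat z(x)))$ goes from $z>Z_j$ to $z=Z/2$. The path $(z_j,h_j)$, $\alpha\in\Gamma$, joins the bottom to the top within $Z\le z\le Z_j$. The two paths meet. Hence $u(\cdot,\alpha_*)=u_x$ for some $\alpha_*\in\Gamma$ and some $x\le r^*$.

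\emph{Step 4.} Let $W$ be the set of $\alpha\in\Gamma$ for which $z_{j+3}$ exists, bump $j$ is outer, and bumps $j+1$, $j+2$ are not. It is open in $\Gamma$ and contains $\alpha_*$. It contains neither end of $\Gamma$: if $h_j=L$ then bump $j$ is not outer, and if $h_j=L+\eta$ then bump $j+2$ is outer. Let $(\alpha',\alpha'')$ be the component of $\alpha_*$ in $W$.

On it $L-\eta<h_{j+3}<L$. By \eqref{shape} and Lemma \ref{avg}, each of these solutions stays central until it reaches the energy $L-\eta$ at some radius $R(\alpha)$. Moreover $z_{j+3}\to\infty$ at $\alpha'$ and at $\alpha''$, since otherwise these points would belong to $W$. So $(\alpha',\alpha_*]$ and $[\alpha_*,\alpha'')$ satisfy (a) and (b).

At $\alpha_*$ we have $R\le r^*$. By \eqref{loss} there are at most $1+C\eta r^*$ zeros in $(z_{j+3},R]$. Adding the bound of Lemma \ref{band}(i) gives the threshold.
\end{proof}

\section{Further properties in the analytic case}\label{ana}

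Here we assume $(A3)$, so that \eqref{loss} holds for all $I\le F_*$.

\subsection*{Passages}
We call \emph{saddles} the points $0$ and $\gamma_*$, the barriers, and $\gamma_*^-$ if $f$ vanishes there. At a saddle $\gamma$ we write $f'(\gamma)=-\lambda^2$, $\lambda>0$. Let $g^2=u'^2+f(u)^2$. On the closure of the set of central states, $g$ vanishes only at the saddles. Hence $g^2\ge c\operatorname{dist}(I,\{L_0,\dots,L_{m+1}\})$ there.

Near a saddle, $v_\pm=u'\pm\lambda(u-\gamma)$ satisfy $v_\pm'=\pm\lambda v_\pm+O(|u'|/r+|u-\gamma|^2)$. Fix a small box $|v_\pm|\le\eta_0$ around each saddle, and a large $R_0$. A \emph{passage} is a stay in a box at radii $r\ge R_0$. During a passage $v_+^2-v_-^2$ increases. It vanishes at the \emph{vertex} $s_0$, where either $u=\gamma$ (a \emph{crossing}) or $u'=0$ (a \emph{turn}). The \emph{offset} is $\chi=|I(s_0)-F(\gamma)|\asymp g(s_0)^2$.

After the vertex, $(\log|v_+|)'=\lambda+O(1/r+|v_+|)$, and similarly for $v_-$ before it. So if $s'$ lies between $s_0$ and $s$, and $s_1$ is either end of the passage,
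\begin{equation}\label{pass}
g(s)\ge c\,e^{\lambda|s-s'|/2}g(s'),\qquad
|s_1-s_0|=\frac{\log(1/\chi)}{2\lambda}+O\Bigl(1+\Bigl|\log\frac{s_1}{s_0}\Bigr|\Bigr).
\end{equation}
The first inequality also holds for passages that have only one half. A passage lasts $O(1+\log(1/\chi))$, and $\int g^{-2}\le C/\chi$ over it. A bump spends a bounded time outside the boxes. A solution that leaves a box at radius $r$ loses energy at least $c/r$ before it enters a box again.

The estimates \eqref{pass} hold for $v''+f(v)=0$ without the term $\log(s_1/s_0)$. Hence, as $h$ tends to an end $L$ of a band,
\begin{equation}\label{period}
T(h)=\tau\log(1/|h-L|)+O(1),\qquad\tau>0 .
\end{equation}
For $L=L_i$, $1\le i\le m$, a periodic orbit visits each barrier of level $L$ once if $h<L$ and twice if $h>L$. So $\tau$ is twice as large above $L_i$ as below it.

\subsection*{Complex neighbours}
Let $(u_0,p_0)(s)$, $p_0=u_0'$, be a central solution, and put $f_0=f(u_0)$, $g^2=p_0^2+f_0^2$ and $\epsilon_0=1/s$. We look for complex solutions of \eqref{eq} in the form
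\[
(u,u')=(u_0,p_0)+y\,(f_0,p_0)\quad\text{at the radius }r=s+\xi,
\]
where $s$ is real and $y(s)$, $\xi(s)$ are complex. We call them \emph{neighbours} of $u_0$. Where $u_0=0$, $u_0=\gamma$ or $p_0=0$, the neighbour has the same property. The energy difference $D=I(u,u')-I(u_0,p_0)$ equals $g^2y(1+O(|y|))$, so it determines $y$ holomorphically when $|D|\le cg^2$.

Put $\epsilon=1/r$. Taking the scalar product of the equation with $(p_0,-f_0)$, and differentiating the energy, we get the equivalent system
\begin{equation}\label{sys}
\begin{gathered}
1+\xi'=\frac{g^2+d\epsilon_0p_0f_0+y\,(f'(u_0)p_0^2+f_0^2+d\epsilon_0p_0f_0)}
{p_0^2(1+y)+f_0f(u_0+yf_0)+d\epsilon p_0f_0(1+y)},\\
D'=d\,p_0^2\bigl(\epsilon_0-\epsilon(1+y)^2(1+\xi')\bigr).
\end{gathered}
\end{equation}
It is holomorphic in $(\xi,D)$, and $\xi'=O(|y|+|\epsilon-\epsilon_0|)$. Thus for $s\ge R_0$, $|D|\le cg^2$ and $|\xi|\le s/2$,
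\begin{equation}\label{var}
|\xi'|\le C\Bigl(\frac{|D|}{g^2}+\frac{|\xi|}{s^2}\Bigr),\qquad
|D'|\le C\Bigl(\frac{|D|}{s}+\frac{p_0^2|\xi|}{s^2}\Bigr).
\end{equation}

\subsection*{Bands}
In band $i$ we define
\[
\Psi(z,h)=zA(h)^{1/d},\qquad K(h)=\frac2d\int_h^{L_i}A^{-N/d},\qquad\Phi=K\Psi .
\]
A \emph{period} of a solution is the interval between consecutive upward zeros.

\begin{lemma}\label{step}
Let $\bar h$ lie in the band, at distance $\Delta$ from its ends, and let $\bar z\Delta\ge C$. The map that sends the radius and energy $(z,h)$ of an upward zero to those $(z',h')$ of the next one is holomorphic for $|z-\bar z|\le\bar z/2$, $|h-\bar h|\le c\Delta$. There, the increments of $\Psi$ and $\Phi$ are respectively $0$ and $2$, up to errors $O\bigl(\log^2\bar z/(\bar z\Delta)\bigr)$.
\end{lemma}

\begin{proof}
Use \eqref{sys} around the periodic orbit of energy $\bar h$, with $\epsilon_0=0$ and $\epsilon=e/(1+e(s+\xi))$, where $e=1/z$ and $\xi(0)=0$. Over one period $\int p_0^2\le C$ and $\int g^{-2}\le C/\Delta$. So $(z'-z,h')$ is holomorphic in $(e,h)$ for $|e|,|h-\bar h|\le c\Delta$, with $z'-z=T(\bar h)+O(1)$ and $h'-h=O(|e|)$. At $e=0$ we have $z'-z=T(h)$ and $\partial_eh'=-dA(h)$. Cauchy's estimates give, on a smaller polydisc,
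\[
z'-z=T(h)+O(|e|/\Delta),\quad h'-h=-deA(h)+O(|e|^2/\Delta),\quad T'(h)=O(1/\Delta).
\]
Also $T=O(\log\bar z)$ by \eqref{period}. Insert these in the Taylor expansions of $\Psi$ and $\Phi$ and use $A'=T$. The main terms are $0$ and $2$.
\end{proof}

Let $u$ be a bound state with $u(0)>0$ and $k$ zeros. For $1\le i\le m$ let $j_i$ be the index of the last bump that crosses a barrier of level $L_i$, or $-1$ if there is none. We call $(j_1,\dots,j_m)$ the \emph{code} of $u$. Put $j_0=k$, $j_{m+1}=-1$ and $n_i=j_{i-1}-j_i$. Note that $n_i\ge-1$.

Let $r_i^-$ be the last upward zero of index at most $j_i$, and $r_i^+$ the first of index at least $j_i+3$. Let $\varrho_i$ be the radius at which $I$ is the midpoint of band $i$, or $0$ if there is none. We call $r_i^+$ and $r_{i-1}^-$ the \emph{ends} of band $i$, and the first upward zero after $\varrho_i$ its \emph{middle}.

\begin{lemma}\label{radii}
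If $\varrho_i\le R$, then $j_{i-1}\le C(R)$. If $\varrho_i$ is large, then $r_i^+<\varrho_i<r_{i-1}^-\le Cr_i^+$. On the $l$-th period from either end towards the middle, the distance from $I$ to the levels is comparable to $l/\varrho_i$. Moreover,
\begin{equation}\label{rad}
r_i^+=\frac{n_i}{\kappa_iA(L_i-)^{1/d}}+O(\log^3\varrho_i),\qquad
r_{i-1}^-=\frac{n_i}{\kappa_iA(L_{i-1}+)^{1/d}}+O(\log^3\varrho_i).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{loss} and Lemmas \ref{avg} and \ref{dur}. Let $\varrho_i$ be large. Near $\varrho_i$ the solution follows a periodic orbit of the band for many bumps, so $r_i^+<\varrho_i<r_{i-1}^-$.

Write $r=r_i^+$. One of the bumps $j_i+1$, $j_i+2$ has $I<L_i$ at its critical point, so $L_i-I(r)\ge c/r$. By Lemma \ref{avg}, $r$ must then be large. We claim that also $L_i-I(r)\le C/r$. This follows from \eqref{loss} if $j_i\ge0$ and $z_{j_i}\ge r/2$. Otherwise four bumps cover $[r/2,r]$, and one passage occupies a length $cr$ of this interval. At some point of it, $I$ is exponentially close to a level. By \eqref{loss} this level is $L_i$, and the claim follows again.

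Fix a small $\eta$. While the radius is at most $2r$ and $I\ge L_i-\eta$, the $l$-th period after $r$ has $L_i-I\ge cl/r$, so it lasts $O(\log(2+r/l))$. There are at most $1+C\eta r$ such periods, and their total length is less than $r$. So $I$ reaches $L_i-\eta$ before $2r$. Lemmas \ref{avg} and \ref{dur} now give $r_{i-1}^-\le Cr$.

By \eqref{loss} and the definition of $j_{i-1}$, $I(r_{i-1}^-)-L_{i-1}\asymp1/r$. Each period in the band costs an energy comparable to $1/r$, which proves the statement on distances.

Discard $P=\lceil\log^2r\rceil$ periods at each end. Over them the radius changes by $O(P\log r)$, $A$ differs from its limit by $O(Pr^{-1}\log r)$, and $K$ from its limit by $O(P/r)$. Over the other periods, the errors of Lemma \ref{step} add up to $O(\log^2r\sum1/l)=O(\log^3r)$. So, up to $O(\log^3r)$, $\Psi$ equals both $r_i^+A(L_i-)^{1/d}$ and $r_{i-1}^-A(L_{i-1}+)^{1/d}$, and $n_i=\kappa_i\Psi$.
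\end{proof}

Let $r$ be an end of a band with $\varrho_i$ large. Let $L$ be the adjacent level, and let $A_L$ and $\tau$ be the limit of $A$ and the constant in \eqref{period} at $L$, taken from inside the band. For a neighbour of $u$ with data $(\xi,D)$ at $r$ we put
\[
X=\xi+\frac{\tau}{dA_L}\,Dr\log r,\qquad B=|\xi|+|D|\,r\log r .
\]

\begin{lemma}\label{half}
Fix $C_0$, and let $|\xi|\le\sqrt r$ and $|D|\,r\log r\le C_0$. For large $r$ the neighbour extends to the middle of the band, holomorphically in $(\xi,D)$. There its values of $\Psi$ and $\Phi$ exceed those of $u$ by
\[
A_L^{1/d}X+o(B)\qquad\text{and}\qquad K(L)A_L^{1/d}X+o(B),
\]
uniformly as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $\Xi_l$ and $H_l$ be the suprema of $|\xi|$ and $r|D|$ over the first $l$ periods; here $l\le Cr$. On the $l$-th period $g^2\ge cl/r$, $\int g^{-2}\le Cr/l$ and $\int p_0^2\le C$. Also $\int ds/s\le C$ over the whole band. So \eqref{var} gives
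\[
H_l\le C\Bigl(H_0+\frac lr\,\Xi_l\Bigr),\qquad
\Xi_l\le C\Bigl(\Xi_0+\sum_{n\le l}\frac{H_n}n\Bigr)\le C\Bigl(B+\frac1r\sum_{n\le l}\Xi_n\Bigr).
\]
By Gronwall's inequality, $\Xi_l\le CB$ and $H_l\le CB(1/\log r+l/r)$. In particular $|D|=o(l/r)$, so we never leave the range where \eqref{var} and Lemma \ref{step} apply.

Over the first $P=\lceil\log^2r\rceil$ periods, $\xi$ changes by $O(H_P\log P)+o(B)=o(B)$, and $rD$ changes by $o(B/\log r)$. At the end of these periods the radius is $r(1+o(1))$, $A=A_L+o(1)$, $K=K(L)+o(1)$, and $T=(\tau+o(1))\log r$. So the two formulas hold there.

For $l>P$, Lemma \ref{step} and Cauchy's estimates show that the increments of $\Psi$ and $\Phi$ for the two solutions differ by at most
\[
C\,\frac{\log^2r}{l}\Bigl(\frac{\Xi_l}{r}+\frac{H_l}{l}\Bigr).
\]
The sum over $l>P$ is $O(B/\log r)$.
\end{proof}

Suppose that the neighbours issued from the two ends of a band agree at its middle. Since $K(L_i)=0$ and $K(L_{i-1})=\kappa_i\ne0$, the lemma gives
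\begin{equation}\label{match}
X=o(B)\quad\text{at both ends},
\end{equation}
where now $B$ is the sum of its values at the two ends. More precisely, two fixed linear combinations of the differences of $\Psi$ and $\Phi$ equal these two values of $X$, up to $o(B)$.

\subsection*{Levels}
Let $1\le i\le m$ and let $r_i^-$ be large. Among the passages in $[r_i^-,r_i^+]$, call \emph{critical} the one with the smallest offset. As $I$ decreases, its vertex is either the last crossing in bump $j_i$ or the next turn near a barrier. We set $\sigma=1$ or $\sigma=-1$ accordingly, and call $\sigma$ the \emph{type} at level $i$.

Since energy at least $c/r$ is lost between passages, the earlier passages have offsets at least $c/r_i^-$, and the later ones at least $c/r_i^+$. By \eqref{loss} and \eqref{pass}, the critical offset satisfies $\chi\le C/r_i^+$.

Finally, fix a small $\eta_1>0$. For a solution that tends to $0$, let $t$ now denote the last radius at which $|u|=\eta_1$.

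\begin{lemma}\label{level}
There is $c_0>0$ such that the following families of neighbours are holomorphic in parameters of modulus at most $c_0$. They reach the indicated ends with $B=O(1)$, and the errors are uniform as these ends tend to infinity.
\begin{enumerate}
\item[(i)] Let $\omega=\chi r_i^+\log r_i^+$ and $\theta=\zeta/(1+\omega)$. Start at the critical vertex $s_0$ with $\xi=\xi_0$ and $D=\sigma\chi(e^\theta-1)$. Then at $r_i^\pm$,
\[
X=\xi_0\mp\frac{\theta}{2\lambda}+\sigma\Lambda^\pm\omega(e^\theta-1)+o(1),
\]
with constants $\Lambda^+\ne\Lambda^-$.
\item[(ii)] Let $u(0)=\alpha$ lie just below a positive saddle $\gamma$, and replace $\gamma-\alpha$ by $(\gamma-\alpha)e^\zeta$. Then $X=-\zeta/\lambda+o(1)$ at $z_2$.
\item[(iii)] There is a family, with parameter $\xi_0$, for which $X=\xi_0+o(1)$ at $r_0^-$ and $t$ is shifted by $\xi_0+o(1)$. It contains every solution tending to $0$, with the same final sign as $u$, whose value of $t$ is within $c_0/2$ of that of $u$.
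\end{enumerate}
In {\rm(ii)} and {\rm(iii)}, and in {\rm(i)} when $\chi\le(r_i^+)^{-C}$, we have $D=O(r^{-2})$ at each end $r$.
\end{lemma}

\begin{proof}
(i) Let $V(s)=\exp(C|\log(s/s_0)|)$. Along the critical passage, as long as $|\xi|\le1$, \eqref{pass} and \eqref{var} give
\begin{equation}\label{crit}
\begin{gathered}
|D(s)-D(s_0)|\le(V(s)-1)|D(s_0)|+Cg(s)^2/s^2,\\
|y(s)|+|\xi'(s)|\le C|\theta|e^{-\lambda|s-s_0|/2}+C/s^2 .
\end{gathered}
\end{equation}
For small $c_0$ these bounds keep $|\xi|\le1$ and $|D|\le cg^2$ throughout the passage.

As $\chi\to0$, on bounded intervals around $s_0$ the function $(u-\gamma)/\sqrt\chi$ approaches a solution $v$ of $v''=\lambda^2v$, and the neighbour approaches $e^{\theta/2}v(\cdot-\xi_0)$. Away from $s_0$, $y$ is small, which forces $e^{\theta/2\pm\lambda(\xi-\xi_0)}$ to be close to $1$. The tails of $\int|\xi'|$ are small by \eqref{crit}. Hence $\xi=\xi_0\mp\theta/(2\lambda)+o(1)$ at the two ends of the passage.

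If $\chi\ge(r_i^+)^{-C}$, the passage lasts $O(\log r_i^+)$, so $V\to1$ and $r_i^-/r_i^+\to1$. Otherwise, for $C$ large, $\omega\to0$ and $V|D(s_0)|=O((r_i^+)^{-2})$. In both cases $Dr\log r=\sigma\omega(e^\theta-1)+o(1)$ at the two ends, and this is bounded.

The remaining passages have offsets at least $c/r$. By \eqref{var}, the rest of the way to $r=r_i^\pm$ changes $\xi$ by $o(1)$ and $D$ by $o(|D|)+O(r^{-2})$. We obtain the formula with
\[
\Lambda^+=\frac{\tau}{dA(L_i-)},\qquad\Lambda^-=\frac{2\tau}{dA(L_i+)},
\]
where $\tau$ is the value below $L_i$. These differ by $(A3)$.

(ii) As $\alpha\to\gamma$, the quotient $(u-\gamma)/(\alpha-\gamma)$ tends on bounded intervals to the regular solution $\varphi$ of $\varphi''+d\varphi'/r=\lambda^2\varphi$ with $\varphi(0)=1$. By the implicit function theorem, the perturbed solution has coordinates $\xi,y=O(|\zeta|)$ at $s=R_0$, holomorphic in $\zeta$. From $R_0$ on, $u$ is in the second half of a passage, and we argue as in (i). Since $\varphi'/\varphi\to\lambda$ at infinity, the limiting condition is now $e^{\zeta+\lambda\xi}=1$.

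(iii) Start at a very large $s_0$ with $\xi=\xi_0$ and $D=0$, and go backward. Then \eqref{crit} holds with $\theta=0$. Let $s_0\to\infty$ along a subsequence, using Montel's theorem. We get a holomorphic family with $\xi=\xi_0+O(1/s)$ and $y=O(s^{-2})$, which we continue to $r_0^-$ as in (i). Its real members tend to $0$, and their values of $t$ cover the stated interval. Since $f'<0$ near $0$, the maximum principle shows that a solution tending to $0$ is determined by $t$ and its final sign.
\end{proof}

This proof uses only the part of $u$ between the vertex (or the origin, or infinity) and the ends in question. So the lemma also applies to such pieces of solutions when they do not belong to a bound state.

\section{Proof of the main results}\label{proofs}

\begin{proof}[{\bf Proof of Theorem \ref{lower}}]
Fix $\bar E$, $\ep$, $\eta$ and $Z$ as in Section \ref{prel}. By Lemmas \ref{top} and \ref{band}(i), some interval $[\alpha_1,\gamma_*)$ with $\alpha_1>\alpha_0$ is a branch of rank $m+1$, index $0$ and some threshold $q_0$.

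We first show that a branch $J$ of rank $1$ and threshold $q$ contains, for each $k\ge q$, the initial value of a bound state with exactly $k$ sign changes. The open set $U=\{\alpha\in J:z_{k+1}\text{ exists}\}$ misses the closed end of $J$, and is not empty by Lemma \ref{band}(ii). Take $\alpha_n\in U$ converging to some $\bar\alpha\in J\setminus U$.

By Lemma \ref{dur}, the last radii $t_n<z_{k+1}(\alpha_n)$ with $|u|=\delta/2$ are bounded. By \eqref{loss}, $h_k(\alpha_n)$ is bounded away from $0$. So $u(\cdot,\bar\alpha)$ has $k$ simple zeros, and afterwards it reaches $|u|=\delta/2$ moving towards $0$. From then on, as long as $u\ne0$, continuous dependence gives $I\ge0$, that is, $u'^2\ge-2F(u)>0$. Thus $u$ either tends to $0$ at infinity or reaches a zero, which is double because $\bar\alpha\notin U$. So $u(\cdot,\bar\alpha)$ is the required bound state. By (c), $\bar\alpha$ is not the closed end of $J$.

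Now put $j_{m+1}=0$, $j_0=k$ and $n_i=j_{i-1}-j_i$. Consider the integer tuples $(j_1,\dots,j_m)$ such that $(-1)^{j_i}$ is the sign of a barrier of level $L_i$ and
\[
n_{m+1}\ge q_0,\qquad n_i\ge(\bar\mu_i+C\ep)n_{i+1}+6\quad(1\le i\le m).
\]
For each of them, $m$ applications of Lemma \ref{split} produce $2^m$ branches of rank $1$, with disjoint interiors and thresholds at most $k$. Each contains a bound state with $k$ sign changes. Different tuples give different solutions, because $j_i$ is the last bump that crosses a barrier of level $L_i$.

It remains to count the tuples. The parity conditions have density $\nu_1\cdots\nu_m/2^m$. If $y_{m+1}=n_{m+1}$ and $y_i=n_i-\mu_in_{i+1}$, then $\sum n_i=\sum w_iy_i$. So the conditions
\begin{equation}\label{simplex}
n_{m+1}\ge0,\qquad n_i\ge\mu_in_{i+1},\qquad\textstyle\sum n_i=k
\end{equation}
define, in the variables $(j_1,\dots,j_m)$, a simplex of volume $k^m/(m!\,w_2\cdots w_{m+1})$. The same formula holds with $\bar\mu_i+C\ep$ in place of $\mu_i$. We let $k\to\infty$, then $\ep\to0$, and then $\bar E\to F_*$.
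\end{proof}

For our second theorem we need two more lemmas, both under $(A3)$. We use as \emph{coordinates} of a bound state the number $t$, the pair $(s_0,\log\chi)$ at each level, and $\log(\gamma-\alpha)$ when $\alpha$ is just below a saddle $\gamma$. By Lemma \ref{radii} all the $\varrho_i$ are $O(k)$. By \eqref{pass}, up to errors $O(\log k)$,
\begin{equation}\label{coord}
r_0^-=t,\qquad r_i^\pm=s_0\pm\frac{\log(1/\chi)}{2\lambda},\qquad z_2=\frac1\lambda\log\frac1{\gamma-\alpha}.
\end{equation}
Together with \eqref{rad}, this shows that the code and the types determine the coordinates up to $O(\log^3k)$.

Call a code \emph{long} if $n_{m+1}\ge\sqrt k$ and $n_i\ge\mu_in_{i+1}+\sqrt k$ for $1\le i\le m$.

\begin{lemma}\label{uniq}
For large $k$, a long code belongs to at most $2^m$ bound states.
\end{lemma}

\begin{proof}
By Lemma \ref{radii}, all the ends are at least $c\sqrt k$, and $r_i^+-r_i^-\ge c\sqrt k$. So every critical offset is at most $e^{-c\sqrt k}$. Also $\alpha\to\gamma_*$, by Lemma \ref{avg}.

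Take two bound states with this code and the same types. Let $\beta=O(\log^3k)$ be the distance between their coordinates, and write $[\,\cdot\,]$ for the difference between the two solutions. At each level, join the coordinates by a segment. Each point of the segment determines a piece of solution to which Lemma \ref{level} applies, with $\omega\to0$. Cauchy's estimates turn that lemma into estimates for derivatives along the segment.

Integrating them, we find $[I]=O(\beta r^{-2})$ at each end $r$. We also find, up to $o(\beta)$,
\[
[r_0^-]=[t],\qquad[r_i^\pm]=[s_0]\mp\frac{[\log\chi]}{2\lambda},\qquad
[r_{m+1}^+]=-\frac{[\log(\gamma_*-\alpha)]}{\lambda}.
\]
So Lemma \ref{half} applies at every end, with $B=O(\beta)$ and $X=[r]+o(\beta)$. Because the codes agree, the two halves of each band match at the middle. By \eqref{match}, $[r]=o(\beta)$ at every end. Hence $\beta=o(\beta)$, and $\beta=0$ for large $k$.
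\end{proof}

\begin{lemma}\label{mult}
For large $k$, no code belongs to more than $k^{1/4}$ bound states.
\end{lemma}

\begin{proof}
Suppose that along a sequence $k\to\infty$ there are sets $Y_k$ of more than $k^{1/4}$ bound states with a common code. We pass to subsequences freely. By Lemma \ref{radii} there is $i_0\ge1$ such that, uniformly on $Y_k$, $\varrho_i\to\infty$ for $i\le i_0$ and $\varrho_i$ is bounded for $i>i_0$. Keeping a fraction $c\log^{-2}k$ of $Y_k$, we may assume that the initial values converge uniformly to some $\alpha_\infty$. Let $u_\infty=u(\cdot,\alpha_\infty)$. There are two cases.

(a) $u_\infty$ is constant. Then $\alpha_\infty$ is a saddle $\gamma$ of level $L_{i_0}$, the initial values lie below it, and $r_{i_0}^+=z_2$.

(b) $u_\infty$ is not constant. Then $i_0\le m$ and $j_{i_0}$ is bounded, while $r_{i_0}^+\to\infty$. So some passage starts at a bounded radius and has length tending to infinity. Consequently $u_\infty$ tends to a saddle $\gamma$, whose level is $L_{i_0}$ by the choice of $i_0$. We take this passage as the critical one at level $i_0$. Its vertex tends to infinity, and $\omega\to0$. Moreover \eqref{coord} holds for it, with $r_{i_0}^-$ replaced by $0$.

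In both cases we split $Y_k$ according to the types, and into cubes of side $\log^{-2}k$ in the coordinates of levels $0,\dots,i_0$. The number of pieces is at most a power of $\log k$. We keep the largest piece, still called $Y_k$, so that $\#Y_k\to\infty$. Choose a reference solution in $Y_k$. Since $\omega\le C\log k$, each member of $Y_k$ corresponds to parameters in Lemma \ref{level} that tend to $0$. Distinct members have distinct parameters.

These parameters solve a holomorphic system: in each band $i\le i_0$, the values of $\Psi$ and $\Phi$ coming from the two ends agree at the middle. In case (a) there are $2i_0$ equations in $2i_0$ unknowns. By Lemmas \ref{half} and \ref{level}, after a fixed linear combination the system converges uniformly to the system ``$X=0$ at all ends'', which splits into one block per level.

We check that the origin is an isolated zero of each block. This is clear at level $0$, and at level $i_0$ in case (a). At a level $1\le i<i_0$, the equations determine $\xi_0$ in terms of $\zeta$, and their difference is the limit of
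\[
-\theta/\lambda+\sigma(\Lambda^+-\Lambda^-)\,\omega(e^\theta-1),\qquad\theta=\zeta/(1+\omega).
\]
If $\omega$ has a finite limit, this is not identically zero, because $\theta$ and $e^\theta-1$ are linearly independent. If $\omega\to\infty$, the limit is $\sigma(\Lambda^+-\Lambda^-)\zeta$, which is not identically zero either.

In case (b), level $i_0$ has two parameters $(\xi_0,\zeta)$, and the limit equation at $r_{i_0}^+$ is $\xi_0=\zeta/(2\lambda)$. We need one more equation. Fix a large $R_1$. The states $(u,u')(R_1,\alpha)$, for $\alpha$ near $\alpha_\infty$, form a regular analytic curve $\{G=0\}$. By \eqref{crit}, the neighbours extend backward to $s=R_1$, where
\[
\xi=\xi_0+\zeta/(2\lambda)+O(1/R_1)+o(1).
\]
Continue them from the radius $R_1+\xi$ to the radius $R_1$, and impose $G=0$. The members of $Y_k$ satisfy this equation, and by Montel's theorem it converges along a subsequence.

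On the line $\xi_0=\zeta/(2\lambda)$ the limit satisfies $\xi=\zeta/\lambda+O(1/R_1)$. By Cauchy's estimates the limiting states at radius $R_1$ form a regular curve, if $R_1$ is large. For real $\zeta$ they belong to solutions that tend to $\gamma$, by \eqref{crit}. If $G$ vanished identically on this curve, $u(\cdot,\alpha)$ would tend to $\gamma$ for all $\alpha$ near $\alpha_\infty$. This is false for the members of $Y_k$. So this block also has an isolated zero at the origin.

Rouch\'e's theorem in several variables states that if holomorphic maps into $\mathbb C^n$ converge uniformly near $0\in\mathbb C^n$ to a map with an isolated zero at $0$, then their number of zeros in a small fixed ball is eventually at most the multiplicity of that zero. This contradicts $\#Y_k\to\infty$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{exact}}]
By Theorem \ref{lower} it suffices to bound $\M(k,0)$ from above. Since $r_i^+>r_i^-$, Lemma \ref{radii} shows that the code of any bound state satisfies $n_i\ge\mu_in_{i+1}-C\log^3k$. Hence a code that occurs and is not long lies within $O(\sqrt k)$ of the boundary of the simplex \eqref{simplex}. There are $O(k^{m-1/2})$ such codes, and by Lemma \ref{mult} they contribute $O(k^{m-1/4})$ bound states.

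In a long code, $(-1)^{j_i}$ is the sign of a barrier of level $L_i$. So at most $(2^{-m}\Theta+o(1))k^m$ long codes occur, and Lemma \ref{uniq} completes the proof.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{top}]
For $\alpha$ near $\gamma_*$ the radius $R(\alpha)$ in question exists, by Lemma \ref{avg}. Under $(A1)$ the result follows from continuous dependence at the constant solution $\gamma_*$.

Under $(A2)$ we follow the Pohozaev argument of \cite{GST,CGY,CGH}. We have
\[
2r^NI+(N-2)r^{N-1}uu'=\int_0^rs^{N-1}Q(u(s))\,ds .
\]
Suppose that $R(\alpha)$ stays bounded along a sequence $\alpha\to\infty$. Then the left side is bounded at $r=R(\alpha)$. For large $\alpha$, $F>\bar E$ on $[\vartheta\alpha,\alpha]$, so $u$ first reaches $\vartheta\alpha$ at some $r_\vartheta<R(\alpha)$. Integrating \eqref{eq} twice gives $r_\vartheta^2\ge2N(1-\vartheta)\alpha/\max_{[\vartheta\alpha,\alpha]}f$. By $(A2)$, $Q$ is bounded below and $r_\vartheta^N\min_{[\vartheta\alpha,\alpha]}Q\to\infty$. So the right side tends to infinity, a contradiction.
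\end{proof}

\noindent{\bf An example.} Fix $m$ and let $f(s)=as-\sin s$ with $a>0$ small, so that $F(s)=as^2/2+\cos s-1$. On a fixed bounded interval the zeros of $f$ are simple. The local minima of $F$ are close to $-2$. Its positive local maximum points $\gamma_i$ lie slightly to the right of $2\pi i$, and $0<F(\gamma_1)<F(\gamma_2)<\cdots$. Take $\gamma_*=-\gamma_*^-=\gamma_{m+1}$. Then there are $m$ levels $L_i=F(\gamma_i)$, each with $\nu_i=2$.

Only the condition on $A$ remains to be checked. Since $F(s+2\pi)>F(s)$ for $s\ge0$, translation by $-2\pi$ maps the well $(\gamma_i,x^+(L_i+))$ into $(0,\gamma_i)$ and strictly lowers $F$. Hence $A(L_i+)-A(L_i-)<A(L_i-)$, and $(A3)$ holds.

\end{document}
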